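\documentclass{amsart}
\usepackage{amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\BV}{\mathit{BV}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Seq}{\mathrm{Seq}}

\begin{document}

\title[The $S$ topology is neither regular nor linear]{Jakubowski's $S$ topology on the Skorokhod space is neither regular nor linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider whether the $S$ topology on the space of c\`adl\`ag paths is regular, whether it is a vector topology, and whether it coincides with the locally convex topology $\Sigma$ that Jakubowski associated with it. We prove that all three answers are negative: there is a proper $S$-closed linear subspace that meets the closure of every nonempty open set. The completely regular modification of $S$ is not a vector topology either. On the other hand, $\Sigma$ is the finest vector topology below $S$, it satisfies the converse Prokhorov theorem, and it has the same weakly convergent sequences of laws as $S$.
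\end{abstract}

\maketitle

\section{Introduction}

\subsection{Discussion}
Limit theorems for processes with jumps require a topology on the Skorokhod space $\D$ of c\`adl\`ag paths. In 1997 Jakubowski \cite{J97} introduced the $S$ topology. In this topology a set of paths is relatively compact when the paths are uniformly bounded and, for each interval, their numbers of upcrossings are bounded. Martingale inequalities control exactly these quantities, so tightness is easy to verify. This has made $S$ a useful tool in stochastic analysis.

The topology is defined through its convergent sequences, and some very basic questions about its open sets have remained unanswered. It is Hausdorff and not metrizable, but since \cite{J97} it has not been known whether it is \emph{regular}. Addition is sequentially continuous, but it has not been known whether addition is continuous, that is, whether $S$ is a \emph{vector topology}. The closest earlier result is in Jakubowski \cite{J18}. He constructed a locally convex topology $\Sigma\subseteq S$ with the same convergent sequences as $S$, and asked whether $S=\Sigma$. A positive answer would have settled both questions.

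These questions matter in applications, because the duality between measures and continuous functions is developed for completely regular spaces. In work on semimartingale laws and martingale optimal transport, Guo, Tan and Touzi \cite{GTT}, Kiiski \cite{Kiiski} and Cheridito, Kiiski, Pr\"omel and Soner \cite{CKPS} use modifications of $S$. The canonical modification is the topology $S^*$ generated by the $S$-continuous real functions. We have $\Sigma\subseteq S^*\subseteq S$, and to our knowledge neither inclusion was known to be strict.

Our method has a parallel in higher-order computability. Normann \cite[Section 4.1]{Normann} topologizes the convergent rational sequences as a quotient of the space of pairs consisting of a sequence and a modulus of convergence. He proves that a certain nonempty open set has no nonempty clopen subset. The point is that an open set tolerates a perturbation of fixed size, if the perturbation is placed far enough out. One can therefore perturb infinitely many times without leaving the set. The successive points have a common modulus, so they converge, and the limit carries all the perturbations.

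The $S$ topology is a quotient of the same kind, with narrow spikes as the perturbations. Normann's space is metrizable, so something must be added in order to refute regularity. We let the \emph{number} of spikes used at each stage record how \emph{narrow} the spikes of the previous stage had to be. A modulus bounds the first quantity, and hence the second. This makes it possible to enclose all outcomes of the recursion in one small closed set.

\subsection{Main Results}
Our results are these:
\begin{enumerate}
\item There is a proper $S$-closed linear subspace of $\D$ that meets the closure of every nonempty $S$-open set. Hence $S$ is not regular, is not a vector topology, and differs from $\Sigma$.
\item Addition is discontinuous for $S^*$ as well. Hence $\Sigma\subsetneq S^*\subsetneq S$.
\item $\Sigma$ is the finest vector topology, and even the finest group topology, that is coarser than $S$.
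\item Every set of laws that is weakly compact with respect to $\Sigma$ is uniformly $S$-tight. A sequence of laws converges weakly for $\Sigma$ if and only if it does so for $S$.
\end{enumerate}

\subsection{Outline}
\begin{itemize}
\item[-] Section \ref{background} defines the topologies and describes $S$ in terms of moduli.
\item[-] Section \ref{negative} contains the constructions behind results 1 and 2.
\item[-] Section \ref{positive} contains the proofs of results 3 and 4, and Section \ref{conclusion} discusses what the results mean for the use of $S$.
\end{itemize}

\subsection{Acknowledgements}
Besides \cite{Normann}, we are indebted to the following sources. Recursion inside a clopen set goes back to Erd\H{o}s \cite{Erdos}. Schr\"oder \cite{Schroder} proved that the sequential topology on $\N^{\N^\N}$ is not regular, and this is the nearest relative of result 1 that we know. The doubly indexed family used for result 2 is a familiar device for showing that a sequential topology is not a group topology, see Dudley \cite{Dudley} and Banakh \cite{Banakh}. The use of Dini's theorem for result 4 is modelled on the classical treatment of hemicompact $k$-spaces, see Fremlin, Garling and Haydon \cite{FGH}.

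\section{Background}\label{background}
The facts in this section are in essence known from \cite{J97,J18}. We prove them in the form that we need.

\subsection{Paths}
We let $\N=\{0,1,\ldots\}$ and take $[0,1]$ as the time interval. $\D$ is the space of functions $x:[0,1]\to\R$ that are right-continuous on $[0,1)$ and have left limits on $(0,1]$. It is complete in the supremum norm $\|x\|$, and the step functions are dense in this norm. Let $B_\epsilon=\{x\in\D\mid\|x\|\le\epsilon\}$.

Let $\lambda$ be Lebesgue measure plus a unit mass at the point $1$, and let $\|x\|_1=\int|x|\,d\lambda$. By right-continuity, if $|x|\le\epsilon$ holds $\lambda$-almost everywhere, then $x\in B_\epsilon$. Thus $\|\cdot\|_1$ is a norm on $\D$ for which each $B_\epsilon$ is closed. We call its topology, which is separable, the \emph{$L^1$ topology}.

Let $\BV$ be the set of $v\in\D$ of finite variation. Such a $v$ corresponds to the signed measure $dv$ on $[0,1]$ with $dv([0,t])=v(t)$. This identifies $\BV$ with the dual of $C[0,1]$, with the norm
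$$\|v\|_{\BV}=|v(0)|+\Var v\ge\|v\|.$$
We let $\BV_r$ be the closed ball of radius $r$ in this norm.

For $f\in C[0,1]$ of finite variation and $x\in\D$, let
$$\ell_f(x)=f(1)x(1)-\int_0^1x\,df.$$
Then
\begin{equation}\label{ell}
|\ell_f(x)|\le(|f(1)|+\Var f)\|x\|,\qquad \ell_f(v)=\int_{[0,1]}f\,dv\quad(v\in\BV),
\end{equation}
where the equality follows from Fubini's theorem.

\begin{lemma}\label{helly}
$\BV_r$ is compact in the $L^1$ topology, and on $\BV_r$ this topology agrees with the weak$^*$ topology.
\end{lemma}
\begin{proof}
Compactness follows from Helly's selection theorem and bounded convergence. By \eqref{ell}, the map $v\mapsto\int f\,dv$ is $L^1$-continuous when $f$ is continuously differentiable. By uniform approximation it is $L^1$-continuous on $\BV_r$ for every $f\in C[0,1]$. A continuous bijection from a compact space to a Hausdorff space is a homeomorphism.
\end{proof}

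\subsection{The $S$ topology}
\begin{defi}[\cite{J97}]
We write $x_n\to_S x$ if for every $\epsilon>0$ there are $v_n,v\in\BV$ such that $\|x_n-v_n\|\le\epsilon$ for all $n$, $\|x-v\|\le\epsilon$, and $v_n\to v$ in the weak$^*$ topology.

A set $C\subseteq\D$ is \emph{$S$-closed} if $x\in C$ whenever $x_n\in C$ for all $n$ and $x_n\to_S x$.
\end{defi}

The relation $\to_S$ is preserved by subsequences, sums and scalar multiples. In particular, translations and multiplications by nonzero scalars are homeomorphisms for $S$.

\begin{defi}
Let $E(\epsilon,r)=B_\epsilon+\BV_r$. For $R:\N\to\N$, let
$$K_R=\bigcap_{k\in\N}E(2^{-k},R(k)).$$
We call $R$ a \emph{modulus} for $x$ when $x\in K_R$.
\end{defi}

Every $x\in\D$ has a modulus, since it is a uniform limit of step functions. The set $E(\epsilon,r)$ is convex and symmetric. It is $L^1$-closed, being the sum of a closed set and a compact set.

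\begin{lemma}\label{modulus}\hfill
\begin{enumerate}[label=\alph*)]
\item If $x_n\to_S x$, then $x$ and all the $x_n$ have a common modulus, and $\|x_n-x\|_1\to0$.
\item Every sequence in $K_R$ has a subsequence that converges in the sense of $\to_S$ to an element of $K_R$.
\item $K_R$ is $S$-compact, and $S$ agrees with the $L^1$ topology on $K_R$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Take $v_n$ and $v$ as in the definition, for $\epsilon=2^{-k}$. By the Banach--Steinhaus theorem they all lie in one ball $\BV_{R(k)}$. This defines a common modulus. By Lemma \ref{helly} we have $\|v_n-v\|_1\to0$, so $\limsup_n\|x_n-x\|_1\le4\cdot2^{-k}$ for every $k$.

b) Given $x_n\in K_R$, choose $v_{n,k}\in\BV_{R(k)}$ with $\|x_n-v_{n,k}\|\le2^{-k}$. After passing to a diagonal subsequence, we may assume that for each $k$ the $v_{n,k}$ converge to some $v_k\in\BV_{R(k)}$, both in $L^1$ and weak$^*$. Then $\|v_k-v_l\|\le2^{-k}+2^{-l}$. So the $v_k$ have a uniform limit $x\in\D$, with $\|x-v_k\|\le2^{-k}$. Thus $x\in K_R$ and $x_n\to_S x$.

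c) By a), every $L^1$-closed set is $S$-closed. By a) and b), the intersection of $K_R$ with any $S$-closed set is $L^1$-compact.
\end{proof}

\begin{rem}
It follows that $S$ is the quotient topology induced by $(R,x)\mapsto x$ from the subspace $\{(R,x)\mid x\in K_R\}$ of $\N^\N\times(\D,\|\cdot\|_1)$. This is the analogy with the spaces of \cite{Normann}.
\end{rem}

The \emph{oscillation} of a path on an interval is the difference between its supremum and its infimum there.

\begin{lemma}\label{count}
Let $x\in E(\epsilon,r)$. If $x$ has oscillation greater than $3\epsilon$ on each of $N$ pairwise disjoint intervals, then $N\le r/\epsilon$.
\end{lemma}
\begin{proof}
Any $v\in\BV_r$ with $\|x-v\|\le\epsilon$ has oscillation greater than $\epsilon$ on each of these intervals.
\end{proof}

\begin{lemma}\label{open}
Let $O$ be $S$-open and let $x\in O$.
\begin{enumerate}[label=\alph*)]
\item There is a $\delta>0$ with $x+B_\delta\subseteq O$.
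\item If the $v_m$ are bounded in $\BV$ and $\|v_m\|_1\to0$, then $x+v_m\in O$ for all large $m$.
\item $O$ contains a polynomial with rational coefficients.
\end{enumerate}
\end{lemma}
\begin{proof}
A uniformly convergent sequence has a common modulus with its limit. So do $x$ and the paths $x+v_m$. Hence a) and b) follow from Lemma \ref{modulus} c).

By a), $O$ contains a step function $y$, that is, a linear combination of indicators $1_{[t,1]}$ with $0\le t\le1$. Each such indicator is a pointwise limit of continuous nondecreasing functions with values in $[0,1]$. Applying b) at $y$, we find a continuous function in $O$. Now c) follows from a) and the Weierstrass theorem.
\end{proof}

\subsection{The topologies $\Sigma$ and $S^*$}
\begin{defi}
A nonempty set $\A\subseteq C[0,1]$ is \emph{admissible} if it is relatively compact in the supremum norm and $\sup_{f\in\A}\Var f<\infty$. We let $\Sigma$ be the locally convex topology on $\D$ given by the seminorms
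$$\rho_\A(x)=\sup_{f\in\A}|\ell_f(x)|\qquad(\A\text{ admissible}).$$
We let $S^*$ be the coarsest topology for which all $S$-continuous real functions are continuous.
\end{defi}

In \cite{J18} the term $|x(1)|$ and the suprema of the integrals are listed as separate seminorms. This gives the same topology, since $\ell_1(x)=x(1)$.

\begin{lemma}\label{inclusions}
The $L^1$ topology is coarser than $\Sigma$, and $\Sigma\subseteq S^*\subseteq S$.
\end{lemma}
\begin{proof}
If $\A$ consists of the $1$-Lipschitz functions that vanish at $1$, then $\rho_\A(x)=\int_0^1|x(t)|\,dt$. This gives the first statement.

For the second, it suffices to see that $\rho_\A(x_n-x)\to0$ when $\A$ is admissible and $x_n\to_S x$. Let $M=\sup_{f\in\A}(|f(1)|+\Var f)$, and take $v_n,v$ for a given $\epsilon$. By \eqref{ell},
$$\rho_\A(x_n-x)\le2\epsilon M+\sup_{f\in\A}\Big|\int f\,d(v_n-v)\Big|.$$
The last term tends to $0$, because a bounded weak$^*$ null sequence converges uniformly on compact subsets of $C[0,1]$.
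\end{proof}

\section{Refuting regularity and linearity}\label{negative}

\subsection{A subspace of the continuous paths}
Let $\Seq$ be the set of nonempty finite sequences from $\N$. We write $\langle j\rangle$ for a sequence of length one, and $sk$ for $s$ extended by the number $k$. Let $c_0(\Seq)$ be the space of real families $h=(h_s)_{s\in\Seq}$ such that $\{s\mid|h_s|>\epsilon\}$ is finite for each $\epsilon>0$. We give it the supremum norm.

Fix pairwise disjoint intervals $J_s=[t_s-r_s,t_s+r_s]\subseteq(0,1)$ with $r_s>0$, one for each $s\in\Seq$. For $k\in\N$, let
$$\varphi_{s,k}(t)=\max\Big\{0,\;1-(k+1)\frac{|t-t_s|}{r_s}\Big\},\qquad\psi_{s,k}=\varphi_{s,k}-\varphi_{s,k+1}.$$
The $\varphi_{s,k}$ are our spikes. All these functions vanish outside the interior of $J_s$, and
\begin{itemize}
\item[-] $\varphi_{s,k}(t_s)=1$, $\|\varphi_{s,k}\|_{\BV}=2$, and $\|\varphi_{s,k}\|_1\to0$ as $k\to\infty$;
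\item[-] $\psi_{s,k}\ge0$, $\psi_{s,k}(t_s)=0$, and $\sum_k\psi_{s,k}\le1$.
\end{itemize}
Let $p_0,p_1,\ldots$ list the polynomials with rational coefficients, each of them infinitely often. Choose $a_j>0$ such that $\sum_ja_j\|p_j\|_{\BV}\le\frac12$.

\begin{defi}
For $h\in c_0(\Seq)$ and $s\in\Seq$, let
$$u_s(h)=h_s\varphi_{s,0}-2\sum_{k\in\N}h_{sk}\psi_{s,k},$$
and let
$$Th=\sum_{s\in\Seq}u_s(h),\qquad Ph=\sum_{j\in\N}a_jh_{\langle j\rangle}p_j,\qquad Lh=Th+Ph.$$
We let $F=\{Lh\mid h\in c_0(\Seq)\}$.
\end{defi}

The coefficient $h_{sk}$ occurs twice. It narrows the spike on $J_s$, and it creates a new spike on $J_{sk}$.

\begin{lemma}\label{operator}
$L$ is a linear map into $C[0,1]$. For all $h$ and $s$:
\begin{enumerate}[label=\alph*)]
\item $Th$ has oscillation at least $|h_s|$ on $J_s$.
\item $\|Ph\|_{\BV}\le\frac12\|h\|$.
\item $\frac12\|h\|\le\|Lh\|\le4\|h\|$.
\end{enumerate}
\end{lemma}
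\begin{proof}
The series defining $u_s(h)$ converges uniformly, since $h_{sk}\to0$ as $k\to\infty$ and $\sum_k\psi_{s,k}\le1$. So $u_s(h)$ is continuous, it vanishes outside the interior of $J_s$, and
$$\|u_s(h)\|\le|h_s|+2\sup_k|h_{sk}|.$$
For each $\epsilon>0$ the right-hand side exceeds $\epsilon$ for only finitely many $s$. The $J_s$ are disjoint, so the series defining $Th$ converges uniformly, and $\|Th\|\le3\|h\|$.

The function $Th$ has the value $h_s$ at $t_s$ and the value $0$ at the endpoints of $J_s$. This gives a), and also $\|Th\|\ge\|h\|$. By the choice of the $a_j$, the series defining $Ph$ converges in $\BV$, hence uniformly, and b) holds. These estimates give c).
\end{proof}

\begin{lemma}\label{closed}
$F$ is $S$-closed in $\D$.
\end{lemma}
\begin{proof}
Let $x_n=Lh^n$ and assume that $x_n\to_S x$. Let $R$ be a common modulus. Then $\|x_n\|\le1+R(0)$, so by Lemma \ref{operator} c) there is an $M$ with $\|h^n\|\le M$ for all $n$. After passing to a subsequence, we may assume that $h_s=\lim_nh^n_s$ exists for each $s$.

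We first show that $h\in c_0(\Seq)$. Let $\epsilon=2^{-k}$. By Lemma \ref{operator} b),
$$Th^n=x_n-Ph^n\in E(\epsilon,R(k)+M).$$
Lemma \ref{count} and Lemma \ref{operator} a) then give
$$\#\{s\mid|h^n_s|>3\epsilon\}\le\frac{R(k)+M}{\epsilon}\qquad\text{for all }n.$$
The same bound holds for the pointwise limit $h$. As $k$ is arbitrary, $h\in c_0(\Seq)$.

For each $s$ and $t$ we have $\sum_k\psi_{s,k}(t)\le1$, so $u_s(h^n)(t)\to u_s(h)(t)$ by dominated convergence. Each $t$ lies in at most one $J_s$, and therefore $Th^n\to Th$ pointwise. Dominated convergence also gives $Ph^n\to Ph$. Thus $x_n\to Lh$ pointwise and boundedly, and hence in $L^1$. By Lemma \ref{modulus} a) we also have $x_n\to x$ in $L^1$. So $x=Lh\in F$.
\end{proof}

The next lemma is the counterpart of Normann's recursion.

\begin{lemma}\label{recursion}
Every nonempty $S$-open set $O$ contains a sequence of continuous paths that converges uniformly to an element of $F$.
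\end{lemma}
\begin{proof}
By Lemma \ref{open} c) there is a $j$ with $p_j\in O$. Let $\gamma=1/a_j$. We construct continuous paths $y_n\in O$, numbers $m_n\ge1$, and finite sets $Z_n$ of sequences of length $n+1$. We start with $y_0=p_j$ and $Z_0=\{\langle j\rangle\}$.

Suppose that $y_n$ and $Z_n$ are given. Since $Z_n$ is finite, the paths
$$\gamma2^{-n}\sum_{s\in Z_n}\varphi_{s,m}\qquad(m\in\N)$$
are bounded in $\BV$ and tend to $0$ in $L^1$ as $m\to\infty$. By Lemma \ref{open} b) we can choose $m_n\ge1$ such that
$$y_{n+1}=y_n+\gamma2^{-n}\sum_{s\in Z_n}\varphi_{s,m_n}$$
belongs to $O$. We record this choice by letting
$$Z_{n+1}=\{sk\mid s\in Z_n\text{ and }k<m_n\}.$$

The intervals $J_s$ are disjoint, so $\|y_{n+1}-y_n\|=\gamma2^{-n}$, however large $Z_n$ may be. Hence the $y_n$ have a uniform limit $y$.

Let $h_s=\gamma2^{-n}$ if $s\in Z_n$, and let $h_s=0$ if $s$ lies in no $Z_n$. Then $h\in c_0(\Seq)$ and $Ph=p_j$. For $s\in Z_n$ we have
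$$u_s(h)=\gamma2^{-n}\Big(\varphi_{s,0}-\sum_{k<m_n}\psi_{s,k}\Big)=\gamma2^{-n}\varphi_{s,m_n}.$$
If $s$ lies in no $Z_n$, then the same is true of every $sk$, so $u_s(h)=0$. It follows that $y=Lh$.
\end{proof}

Uniform convergence implies convergence for $S$, by Lemma \ref{open} a). The three lemmas therefore give our first result.

\begin{thm}\label{main}
$F$ is a proper $S$-closed linear subspace of $\D$, contained in $C[0,1]$, that meets the $S$-closure of every nonempty $S$-open set.
\end{thm}

\begin{cor}\label{consequences}\hfill
\begin{enumerate}[label=\alph*)]
\item $F$ is dense in every regular topology on $\D$ that is coarser than $S$. In particular, an $S$-continuous real function that vanishes on $F$ vanishes everywhere.
\item $S$ is not regular. It differs from both $S^*$ and $\Sigma$.
\item Addition is not continuous as a map $(\D,S)\times(\D,S)\to(\D,S)$.
\item The topology induced by $S$ on $C[0,1]$ is not regular.
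\end{enumerate}
\end{cor}
\begin{proof}
a) Let $\tau\subseteq S$ be regular, and let $U\in\tau$ be nonempty. There is a nonempty $O\in\tau$ whose $\tau$-closure lies in $U$. This closure contains the $S$-closure of $O$, so $U$ meets $F$. For the last statement, take $\tau=S^*$.

b) $F$ is not $S$-dense, so $S$ is not regular, by a). Both $S^*$ and $\Sigma$ are completely regular.

c) The map $x\mapsto-x$ is $S$-continuous, and topological groups are regular.

d) $C[0,1]$ is $S$-dense by Lemma \ref{open} c), so $C[0,1]\setminus F$ is nonempty and relatively open. By Lemma \ref{recursion} it does not contain the relative closure of any nonempty relatively open set.
\end{proof}

The recursion does not depend on the linear structure, as the following example shows. The example is not used later.

\begin{exa}
The Hawaiian earring is a planar union of circles that meet in one base point and have diameters tending to $0$. Let $\pi$ be its fundamental group, with the quotient topology from the space of based loops under the uniform metric. It is known that $\pi$ is Hausdorff and that translations are continuous. See Brazas and Fabel \cite{BF}, where the question of stronger separation axioms for such groups is raised. Fabel \cite{Fabel} used powers of commutators to show that multiplication in $\pi$ is discontinuous. We show that $\pi$ is not regular.

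Name the circles, and the loops going once around them, $c_n$ and $d_{n,m}$, where $n\ge0$ and $m\ge1$. Let
$$w_n(k,m)=(c_nd_{n,m}c_n^{-1}d_{n,m}^{-1})^k.$$
For a sequence $\beta$ of positive integers, let $\omega_\beta$ be the loop that traverses $w_n(\beta_{n-1},\beta_n)$ during $[1-2^{-n},1-2^{-n-1}]$, where $\beta_{-1}=1$. Let $G$ be the set of all classes $[\omega_\beta]$. The retraction onto the two circles $c_n$ and $d_{n,\beta_n}$ sends $[\omega_\beta]$ to the reduced word $w_n(\beta_{n-1},\beta_n)$. So $1\notin G$, and every loop in $[\omega_\beta]$ runs around $c_n$ during at least $2\beta_{n-1}$ disjoint open time intervals.

To see that $G$ is closed, let $\alpha_i\in[\omega_{\beta^i}]$ be loops that converge uniformly to $\alpha$. They are equicontinuous, so $\sup_i\beta^i_n<\infty$ for each $n$. Along a subsequence, $\beta^i$ converges pointwise to some $\beta$, and then $\omega_{\beta^i}\to\omega_\beta$ uniformly. Since $\pi$ is Hausdorff, $[\alpha]=[\omega_\beta]\in G$.

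Now let $O$ be an open set containing $1$. For fixed $n$ and $k$, the loops $w_n(k,m)$ converge uniformly to a null-homotopic loop as $m\to\infty$. We may thus choose $\beta_0,\beta_1,\ldots$ in turn so that every product $[w_0(\beta_{-1},\beta_0)]\cdots[w_n(\beta_{n-1},\beta_n)]$ lies in $O$. These products converge to $[\omega_\beta]$, so the closure of $O$ meets $G$.
\end{exa}

\subsection{The completely regular modification}
Theorem \ref{main} leaves open the possibility that $S^*=\Sigma$, which would mean that $S$ and $\Sigma$ have the same continuous real functions. We now rule this out.

\begin{lemma}\label{function}
There is an $S$-continuous function $g:\D\to[0,\infty)$ that is unbounded on $O+U$ whenever $O$ and $U$ are nonempty $S$-open sets.
\end{lemma}
\begin{proof}
For $j,m\in\N$, let $\epsilon_j=2^{-j-2}$ and $M_j=\|p_j\|+j+2$, and let
$$G_{j,m}=B_j\cup E(\epsilon_j,m),\qquad y_{j,m}=p_j+M_j\varphi_{\langle0\rangle,m}.$$
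The set $G_{j,m}$ is $L^1$-closed. Choose a finite set $Z\subseteq\Seq$ with more than $(m+\|y_{j,m}\|_{\BV})/\epsilon_j$ elements, and let
$$w_{j,m}=2^{-j}\sum_{s\in Z}\varphi_{s,0},\qquad z_{j,m}=y_{j,m}+w_{j,m}.$$
We have $\|w_{j,m}\|=2^{-j}\le1$, so $\|z_{j,m}\|>j$. The oscillation of $w_{j,m}$ on $J_s$ is $4\epsilon_j$ for each $s\in Z$. By Lemma \ref{count}, $w_{j,m}\notin E(\epsilon_j,m+\|y_{j,m}\|_{\BV})$, and hence $z_{j,m}\notin E(\epsilon_j,m)$. Thus $z_{j,m}\notin G_{j,m}$.

Writing $d_1$ for distance in the norm $\|\cdot\|_1$, we let
$$g(x)=\sum_{j,m\in\N}j\cdot\frac{d_1(x,G_{j,m})}{d_1(z_{j,m},G_{j,m})}.$$
If $j\ge1+R(0)$ or $m\ge R(j+2)$, then $K_R\subseteq G_{j,m}$. So on each $K_R$ all but finitely many terms vanish identically. Hence $g$ is finite everywhere, and its restriction to each $K_R$ is $L^1$-continuous. By Lemma \ref{modulus} a), the preimage of a closed set under $g$ is $S$-closed. Thus $g$ is $S$-continuous. Clearly $g(z_{j,m})\ge j$.

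Let $O$ and $U$ be nonempty and $S$-open. Then $O+U$ is $S$-open, so it contains a rational polynomial $p=x+x'$ with $x\in O$ and $x'\in U$. By Lemma \ref{open} a), there are arbitrarily large $j$ such that $p_j=p$ and $x'+B_{2^{-j}}\subseteq U$. For such a $j$, Lemma \ref{open} b) gives an $m$ with $x+M_j\varphi_{\langle0\rangle,m}\in O$. Then
$$z_{j,m}=(x+M_j\varphi_{\langle0\rangle,m})+(x'+w_{j,m})\in O+U.\qedhere$$
\end{proof}

\begin{thm}\label{star}
Addition is discontinuous for every topology $\tau$ with $S^*\subseteq\tau\subseteq S$. Consequently $\Sigma\subsetneq S^*\subsetneq S$.
\end{thm}
\begin{proof}
The set $\{x\mid g(x)<g(0)+1\}$ is a $\tau$-neighbourhood of $0$. By Lemma \ref{function} it contains no sum of two nonempty $\tau$-open sets. Since $\Sigma$ is a vector topology, $\Sigma\ne S^*$. The other inclusion is strict by Corollary \ref{consequences}.
\end{proof}

\section{The locally convex topology}\label{positive}

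\subsection{The finest vector topology below $S$}
We will use the Banach--Dieudonn\'e theorem in the following form, see \cite[Section V.5]{DS}.

\begin{prop}\label{BD}
Let $X$ be a Banach space, and let $0\in W\subseteq X^*$. Assume that the complement of $W$ meets every closed ball in a weak$^*$ closed set. Then there is a nonempty norm compact, convex and symmetric set $Q\subseteq X$ such that $W$ contains
$$Q^\circ=\{v\in X^*\mid|v(f)|\le1\text{ for all }f\in Q\}.$$
\end{prop}

\begin{lemma}\label{variation}
Let $f\in C[0,1]$ and $\delta>0$. If $|\int f\,dv|\le1$ for all $v\in\BV\cap B_\delta$, then $\Var f\le1/\delta$.
\end{lemma}
\begin{proof}
For $0\le t<t'\le1$ we have $\int f\,d1_{[t,t')}=f(t)-f(t')$. Given a partition $t_0<\cdots<t_N$ of $[0,1]$, apply the assumption to $v=\delta\sum_{i<N}\pm1_{[t_i,t_{i+1})}$ with suitable signs.
\end{proof}

\begin{lemma}\label{sum}
If $O$ is $S$-open and $0\in O$, then $O+O$ is a $\Sigma$-neighbourhood of $0$.
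\end{lemma}
\begin{proof}
By Lemma \ref{open} a), $B_\delta\subseteq O$ for some $\delta>0$. Each ball $\BV_r$ lies in some $K_R$, so by Lemmas \ref{helly} and \ref{modulus} the set $\BV_r\setminus O$ is weak$^*$ closed. Apply Proposition \ref{BD} to $O\cap\BV$ to obtain $Q\subseteq C[0,1]$ with $Q^\circ\subseteq O$. Let
$$W=B_\delta+Q^\circ\subseteq O+O,\qquad\A=\{f\in Q\mid\Var f\le1/\delta\}.$$
The set $\A$ is admissible. We will show that $\rho_\A(x)\ge1$ for every $x\notin W$, and this proves the lemma.

Since $W$ is convex, symmetric and absorbing, its Minkowski functional is a seminorm on $\D$. The value of this seminorm at $x$ is at least $1$. By the Hahn--Banach theorem there is a linear functional $\ell$ on $\D$ with $\ell(x)\ge1$ and $|\ell|\le1$ on $W$.

\medskip
\noindent\emph{Claim.} There is an $f\in Q$ such that $\ell(v)=\int f\,dv$ for all $v\in\BV$.

\medskip
\noindent\emph{Proof of claim.} Regard $Q$ as a set of linear functionals on $\BV$. It is convex, symmetric and compact in the topology of pointwise convergence. If it did not contain the restriction of $\ell$, the separation theorem for that topology would give a $v\in Q^\circ$ with $\ell(v)>1$. This is impossible, since $Q^\circ\subseteq W$. The claim is proved.

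\medskip
Since $|\ell|\le1$ on $B_\delta$, Lemma \ref{variation} shows that $f\in\A$. The functionals $\ell$ and $\ell_f$ are continuous in the supremum norm, and by \eqref{ell} they agree on the dense subspace $\BV$. So $\rho_\A(x)\ge\ell_f(x)=\ell(x)\ge1$.
\end{proof}

\begin{thm}\label{finest}
$\Sigma$ is the finest group topology on $(\D,+)$ that is coarser than $S$. Moreover, every convex $S$-open set is $\Sigma$-open.
\end{thm}
\begin{proof}
We know that $\Sigma$ is such a topology. Let $\tau\subseteq S$ be another. Every $\tau$-neighbourhood of $0$ contains a set $O+O$ with $0\in O\in\tau$, and so it is a $\Sigma$-neighbourhood by Lemma \ref{sum}. Hence $\tau\subseteq\Sigma$.

If $U$ is convex and $S$-open and $x\in U$, apply Lemma \ref{sum} to $O=\frac12(U-x)$. Here $O+O=U-x$.
\end{proof}

\subsection{Weak convergence of laws}
A \emph{law} is a probability measure on the $\sigma$-field generated by the maps $x\mapsto x(t)$. By \cite{J97} this is the Borel $\sigma$-field of $S$, so all the sets and functions below are measurable. For $\tau\in\{\Sigma,S\}$, the \emph{$\tau$-weak topology} on the set of laws is generated by the maps $\mu\mapsto\int q\,d\mu$, where $q$ is bounded and $\tau$-continuous. A set $\mathcal M$ of laws is \emph{uniformly $S$-tight} if for every $\epsilon>0$ there is an $S$-compact set $K$ with $\mu(K)\ge1-\epsilon$ for all $\mu\in\mathcal M$.

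Jakubowski \cite{J97} obtained a converse Prokhorov theorem for a convergence of laws defined by almost sure representations. We prove one for ordinary weak convergence, using only $\Sigma$-continuous test functions.

\begin{lemma}\label{separate}
Let $\delta>0$, $n\ge1$ and $x\notin E(\delta,n)$. There is an $f\in C[0,1]$ with $\|f\|\le1/n$ and $\Var f\le1/\delta$ such that $\ell_f$ is $L^1$-continuous and $\ell_f(x)>1$.
\end{lemma}
\begin{proof}
The set $E(\delta,n)$ is convex, symmetric and $L^1$-closed. By the Hahn--Banach theorem there is a $\theta\in L^\infty(\lambda)$ such that the functional $\ell(y)=\int y\theta\,d\lambda$ satisfies $\ell(x)>1$ and $|\ell|\le1$ on $E(\delta,n)$. We have $\ell=\ell_f$ for
$$f(t)=\theta(1)+\int_t^1\theta(u)\,du.$$
Lemma \ref{variation} gives $\Var f\le1/\delta$. Since $n1_{[t,1]}\in\BV_n$ and $\ell_f(1_{[t,1]})=f(t)$, we also have $\|f\|\le1/n$.
\end{proof}

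\begin{lemma}\label{dini}
Let $\mathcal M$ be a nonempty $\Sigma$-weakly compact set of laws, and let $\delta>0$. Then
$$\lim_{n\to\infty}\ \sup_{\mu\in\mathcal M}\mu(\D\setminus E(\delta,n))=0.$$
\end{lemma}
\begin{proof}
Assume not. The sets $E(\delta,n)$ increase with $n$, so there are $\epsilon>0$ and $\mu_n\in\mathcal M$ with $\mu_n(\D\setminus E(\delta,n))>\epsilon$ for all $n\ge1$.

The complement of $E(\delta,n)$ is covered by the $L^1$-open sets $\{\ell_f>1\}$ from Lemma \ref{separate}. By separability, countably many of them suffice. Hence there is a finite set $\A_n\subseteq C[0,1]$, whose elements satisfy $\|f\|\le1/n$ and $\Var f\le1/\delta$, such that
$$\mu_n\{x\mid\rho_{\A_n}(x)>1\}>\epsilon.$$
For $m\ge1$ the set $\B_m=\bigcup_{n\ge m}\A_n$ is admissible, since only finitely many of its elements lie outside any given ball around $0$. So the functions $q_m=\min\{1,\rho_{\B_m}\}$ are bounded and $\Sigma$-continuous, and they decrease with $m$. By \eqref{ell}, for $x\in\D$ and $v\in\BV$ we have
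$$q_m(x)\le\Big(1+\frac1\delta\Big)\|x-v\|+\frac{\|v\|_{\BV}}{m}.$$
It follows that $q_m(x)\to0$ for every $x$.

The continuous functions $\mu\mapsto\int q_m\,d\mu$ therefore decrease to $0$ on the compact set $\mathcal M$. By Dini's theorem they converge uniformly. This contradicts the fact that $\int q_m\,d\mu_m>\epsilon$ for all $m\ge1$.
\end{proof}

\begin{thm}\label{prokhorov}\hfill
\begin{enumerate}[label=\alph*)]
\item Every $\Sigma$-weakly compact set of laws is uniformly $S$-tight.
\item For laws $\mu_n$ and $\mu$, we have $\mu_n\to\mu$ $\Sigma$-weakly if and only if $\mu_n\to\mu$ $S$-weakly.
\end{enumerate}
\end{thm}
\begin{proof}
a) Given $\epsilon>0$, use Lemma \ref{dini} to choose $R(k)$ such that every law in the set gives mass at most $\epsilon2^{-k-1}$ to the complement of $E(2^{-k},R(k))$. Each of these laws then gives mass at least $1-\epsilon$ to the $S$-compact set $K_R$.

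b) One direction is immediate from $\Sigma\subseteq S$. Assume that $\mu_n\to\mu$ $\Sigma$-weakly, let $q$ be $S$-continuous with $|q|\le1$, and let $\epsilon>0$. Choose $K_R$ as in a) for the compact set $\{\mu\}\cup\{\mu_n\mid n\in\N\}$. By Lemma \ref{modulus} c) and the Tietze theorem, $q$ agrees on $K_R$ with an $L^1$-continuous function $q'$ on $\D$ satisfying $|q'|\le1$. By Lemma \ref{inclusions}, $q'$ is $\Sigma$-continuous, so $\int q'\,d\mu_n\to\int q'\,d\mu$. Hence
$$\limsup_n\Big|\int q\,d\mu_n-\int q\,d\mu\Big|\le4\epsilon.$$
As $\epsilon$ is arbitrary, the proof is complete.
\end{proof}

\section{Conclusion}\label{conclusion}
The topologies $\Sigma$, $S^*$ and $S$ are all different. The first is locally convex, the second is completely regular but not linear, and the third is not regular. The passage from $S$ to a coarser topology in the duality theory of martingale transport is therefore a real change of topology. Separation arguments can fail for $S$ even in the linear case, since no nonzero $S$-continuous function vanishes on the closed subspace $F$.

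For limit theorems the news is better. By Theorem \ref{prokhorov}, $\Sigma$ may replace $S$ in any statement about weak convergence of a sequence of laws. By Theorem \ref{finest}, no other vector topology below $S$ comes closer to it.

The limits built in Lemma \ref{recursion} need not have finite variation, since we have no control over the growth of the numbers $m_n$. Our argument thus does not decide whether $S$ induces a regular topology on $\BV$, and we leave this question open.

\end{document}
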